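\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\EQ}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Large radial solutions of the Landau-Lifshitz equation]
{Global regularity and scattering for large radial solutions
of the planar easy-plane Landau-Lifshitz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

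\begin{document}

\begin{abstract}
The Landau-Lifshitz equation with easy-plane anisotropy on $\R^2$ behaves at
small scales like the energy-critical Schr\"odinger map equation, and at large
scales like a wave equation. It has traveling waves, so general solutions do
not disperse. We prove that every smooth radial solution, whatever its energy,
is global, has second derivatives bounded in $L^2$ uniformly in time, and
scatters to a free spin wave in the energy norm as $t\to\pm\infty$. The main
ingredient is a virial identity, which writes the second time derivative of
the second moment of the energy density as a sum of squares. It gives local
energy decay with the loss of a derivative. We recover the loss by showing
that growth of the second derivatives requires a wave of high frequency to
arrive at the origin, and that no such wave can be produced away from it.
\end{abstract}

\maketitle
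\tableofcontents

\section{Introduction}

The subject of this paper is the long-time behavior of large solutions to the
Landau-Lifshitz equation for a planar ferromagnet with an easy plane,
\EQ{\label{LL}
 \p_t m=m\times(\Delta m-m_3\kk),\qquad m(t,x):\R^{1+2}\to\Sp,\qquad \kk=(0,0,1).}
Its conserved energy is
\EQ{\label{energy}
 E(m):=\int_{\R^2}e\,dx,\qquad e:=\frac{|\nabla m|^2+m_3^2}{2},}
and every point of the equator is a ground state. We work in the class
\EQ{
 \EE^\infty:=\{m:\R^2\to\Sp\mid \nabla m,\ m_3\in H^k\text{ for all }k\},}
and call $m$ \emph{radial} if it depends only on $|x|$. No limit of $m$ at
spatial infinity is assumed. The current
$\mathbf j:=m_2\nabla m_1-m_1\nabla m_2$ satisfies
$\p_tm_3+\dv\mathbf j=0$. Near the equator the pair $(m_3,\mathbf j)$ solves,
up to cubic terms, the equations of \emph{free spin waves}
\EQ{\label{free}
 \p_th+\dv\mathbf j=0,\qquad \p_t\mathbf j+\nabla(1-\Delta)h=0,}
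whose dispersion relation is $|\xi|\sqrt{1+|\xi|^2}$. See Kosevich, Ivanov,
Kovalev \cite{KIK} for the physical background, and de Laire, Gravejat
\cite{dLG} for the local theory.

Without the anisotropy, \eqref{LL} is the Schr\"odinger map equation, which is
energy-critical on $\R^2$. Chang, Shatah, Uhlenbeck \cite{CSU} proved global
regularity for symmetric data of small energy. Bejenaru, Ionescu, Kenig, Tataru
treated general small data \cite{BIKT1} and equivariant data below the ground
state \cite{BIKT2}. Above that level equivariant solutions can blow up, see
Merle, Rapha\"el, Rodnianski \cite{MRR} and Perelman \cite{Pe}. For radial
Schr\"odinger maps, Gustafson, Koo \cite{GK} removed every restriction on the
size of the data.

The anisotropy is negligible at small scales, but it changes the behavior for
large times. Waves of low frequency travel at the speed of sound, and there are
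subsonic solitons. In one dimension their asymptotic stability is due to Bahri
\cite{Ba}. In the plane, Lin, Wei \cite{LW} constructed traveling waves of
finite energy, and de Laire \cite{dL} showed that their energy cannot be small.
The Gross-Pitaevskii equation has the same dispersion relation and similar
traveling waves. Scattering of its small solutions in three dimensions was
proved by Gustafson, Nakanishi, Tsai \cite{GNT} and Guo, Hani, Nakanishi
\cite{GHN}.

Radial symmetry excludes traveling waves. It does not obviously exclude an
oscillating ring made of a one-dimensional soliton, or a core which keeps
passing through the poles. Thus one may ask whether all radial solutions of
\eqref{LL} disperse. We know of no earlier result on the asymptotic behavior of
general large radial solutions. The answer is as follows.

\begin{thm}\label{main}
For every radial $m_0\in\EE^\infty$, the solution of \eqref{LL} with
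$m(0)=m_0$ exists in $\EE^\infty$ for all $t\in\R$. Moreover,
\begin{enumerate}
\item There is a constant $C$, depending only on an upper bound for $E(m_0)$,
such that for all $t\in\R$ and $R\ge1$
\begin{gather}
 \|\Delta m(t)\|_{L^2}\le C(1+\|\Delta m_0\|_{L^2}),\label{H2}\\
 \int_\R\int_{|x|\le R}\big[|\nabla^2m|^2+|\nabla m|^2+m_3^2\big]dx\,dt
 \le CR(1+\|\Delta m_0\|_{L^2}).\label{LED}
\end{gather}
\item There are solutions $(h_\pm,\mathbf j_\pm)$ of \eqref{free} such that,
as $t\to\pm\infty$,
\[
 \|m_3(t)-h_\pm(t)\|_{H^1}+\|\mathbf j(t)-\mathbf j_\pm(t)\|_{L^2}
 +\|m_3(t)\|_{L^\infty}\to0.
\]
They carry all the energy:
$2E(m_0)=\|h_\pm\|_{H^1}^2+\|\mathbf j_\pm\|_{L^2}^2$.
\end{enumerate}
\end{thm}

The data may pass through the poles any number of times. The symmetry cannot
be dropped from the scattering statement, because of the traveling waves of
\cite{LW}. The constant $C$ comes from a compactness argument and is not
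explicit.

The usual virial identity is built on the momentum density. For \eqref{LL} this
density requires a primitive of the area form of $\Sp$, and so it is singular
for large solutions. We use the energy current instead. Put
\[
 \tau:=\Delta m+|\nabla m|^2m,\qquad \phi:=\kk-m_3m,
\]
which are the parts of $\Delta m$ and $\kk$ tangent to the sphere.

\begin{thm}\label{convex}
If in addition $\int|x|^2e\,dx$ is finite at $t=0$, then it is finite for all
$t$, and
\EQ{\label{sos}
 \frac{d^2}{dt^2}\int_{\R^2}|x|^2e\,dx
 =\int_{\R^2}\big[|2\tau-m_3\phi|^2+|\nabla m|^4+m_3^2\big]dx.}
\end{thm}

In one dimension \eqref{LL} is integrable, see \cite{FT}. There the integral of
the energy current is conserved, and so is the functional $E_2$ of
Section~\ref{s:growth}. We use these two classical densities, but no inverse
scattering. The point of \eqref{sos} is that the terms produced by the radial
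geometry complete the one-dimensional flux to a sum of squares.

The paper is arranged in the following way. Section~\ref{s:frame} derives the
equations in a moving frame, and states the two results which we take from
\cite{dLG} and \cite{GK}. Section~\ref{s:virial} contains the virial identity
with a general weight. In Section~\ref{s:led} we localize it, by multipliers in
the tradition of Morawetz \cite{Mo}, Lin, Strauss \cite{LS} and Metcalfe, Sogge
\cite{MS}. This gives \eqref{LED} with $\sup_t\|\Delta m(t)\|_{L^2}$ on the
right, and the remaining difficulty is to bound that norm.
Section~\ref{s:growth} shows that it can grow only if the solution concentrates
at the origin. Section~\ref{s:return} shows that a concentrating solution
receives no wave from larger radii. In Section~\ref{s:global} these two facts
produce a Schr\"odinger map which contradicts \cite{GK}, by a compactness
argument in the spirit of Kenig, Merle \cite{KM}. Scattering is proved in
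Section~\ref{s:scat}. The appendix lists the notation.

\section{The parallel frame}\label{s:frame}

We start from the local theory of de Laire, Gravejat.

\begin{prop}[\cite{dLG}]\label{local}
For $m_0\in\EE^\infty$ there is a unique maximal solution of \eqref{LL} on an
interval $[0,T_+)$ with $\nabla m,m_3\in L^\infty([0,T];H^k)$ for all $k$ and
all $T<T_+$. It conserves the energy. If $T_+<\infty$, then
$\int_0^{T_+}\|\nabla m\|_{L^\infty}^2dt=\infty$.
\end{prop}

By uniqueness, radial data give radial solutions. The symmetry
$m(t)\mapsto-m(-t)$ allows us to consider only $t\ge0$. From now on
``solution'' means a radial solution as above with $E(m)\le E_0$, and implicit
constants may depend on $E_0$. For functions of $r=|x|$ we write
\[
 \int g:=\int_0^\infty g\,r\,dr,\qquad \|g\|^2:=\int|g|^2,\qquad
 \dv g:=g_r+g/r,\qquad \LL:=-\p_r\dv.
\]
Thus $\int g_1\dv g_2=-\int(\p_rg_1)g_2$ and $\Delta=\dv\p_r$. The operator
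$\LL$ is $-\Delta$ acting on functions $e^{i\theta}g(r)$ on $\R^2$. We also put
$\LR{r}=(1+r^2)^{1/2}$ and
\[
 h:=m_3,\qquad \rho:=|m_r|^2,\qquad j:=m_2\p_rm_1-m_1\p_rm_2 .
\]

As in the Hasimoto transform of \cite{CSU}, choose a unit tangent field
$v(t,r)$ which is parallel along each curve $r\mapsto m(t,r)$. The frame
$(v,m\times v)$ identifies tangent vectors with complex numbers, and $m\times$
becomes multiplication by $i$. Let $q$ be the coordinate of $m_r$, and keep the
letters $\tau,\phi$ for the coordinates of those vectors. Then
\EQ{\label{frame}
 &\rho=|q|^2,\qquad \tau=\dv q,\qquad \phi_r=-hq,\qquad |\phi|^2=1-h^2,\\
 &z:=\bar\phi q=h_r+ij,\qquad z_r=\bar\phi q_r-h\rho,\qquad
 \rho=h_r^2+j^2+h^2\rho.}
Since $q=O(r)$ at the origin, $\|\tau\|^2=\|q_r\|^2+\|q/r\|^2$. Integrating
$(h^2)_r$ and $\rho_r$, we get
\EQ{\label{pt}
 |h|\lesssim\LR{r}^{-1/2},\qquad r\rho\lesssim\|\tau\|,\qquad
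 \rho\le\|\tau\|^2,\qquad \|\rho\|\lesssim\|\tau\|.}
In particular $\|\Delta m\|_{L^2}\simeq\|\tau\|$.

We fix the frame by requiring $\phi\to1$ as $r\to\infty$. This means that for
large $r$
\[
 \phi=\sqrt{1-h^2}\,\exp\Big(i\int_r^\infty\frac{hj}{1-h^2}\,ds\Big).
\]
Hence the frame is smooth in $(t,r)$, $\phi_t\to0$ as $r\to\infty$, and
\EQ{\label{phi}
 |\phi-1|\le\int_r^\infty|hq|\,ds\lesssim1/r.}

\begin{lem}\label{equations}
Put $\psi:=\tau-h\phi$, $p:=\Im(\bar qq_r)$, $f:=p+hj$ and
\EQ{\label{defs}
 &U[q]:=\frac{|q|^2}2-\int_r^\infty|q|^2\frac{ds}s,\qquad
 V:=U[q]-\frac{h^2}2,\qquad W:=h_r\phi-h^2q,\\
 &\NN:=(h\rho+h^3)_r+2h\Re(\bar q\psi)=h_r\rho+2h\dv\rho+h^2h_r.}
Then
\begin{gather}
 q_t=i(-\LL q+Vq-W),\label{qeq}\\
 z_t=i(-\LL z-\Re z+\NN),\label{zeq}\\
 h_t=-\dv j,\qquad j_t=\p_r(\Delta h-h)+\NN,\label{hjeq}\\
 e_t=-\dv f,\qquad \rho_t=-2\dv p-2h_rj.\label{eeq}
\end{gather}
\end{lem}

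\begin{proof}
Equation \eqref{LL} says that $m_t$ has the coordinate $i\psi$. Write the
covariant time derivative as $D_t=\p_t-iV$, with a real function $V$ to be
identified. Then
\EQ{\label{Dt}
 D_tq=i\psi_r,\qquad D_t\phi=-ih\psi.}
The second equation shows that $V\to0$ as $r\to\infty$. Since $\Sp$ has
curvature $1$, we have $[D_t,\p_r]=i\Im(\bar q\,i\psi)$, that is,
\EQ{\label{Vr}
 V_r=\Re(\bar q\psi)=\rho_r/2+\rho/r-hh_r.}
So $V$ is the function in \eqref{defs}, and the two forms of $\NN$ agree. As
$\psi_r=-\LL q-W$, we obtain \eqref{qeq}. Next,
\[
 z_t=ih\bar\psi q+i\bar\phi\psi_r=i(\bar\phi\psi)_r+2ih\Re(\bar q\psi),
 \qquad \bar\phi\psi=\dv z+h\rho-h+h^3 .
\]
This is \eqref{zeq}. Its imaginary part and $h_t=-\Im(\bar\phi\psi)$ give
\eqref{hjeq}. Finally $f=\Im(\bar q\psi)$, so
$\dv f=\Im(\bar q\psi_r)+h\Im(\bar\phi\psi)=-e_t$. The formula for $\rho_t$
follows from $\rho=2e-h^2$.
\end{proof}

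If the terms containing $h$ are dropped from \eqref{qeq}, what remains is the
equation of radial Schr\"odinger maps,
\EQ{\label{iso}
 iq_t-\LL q+U[q]q=0.}
We shall use the theorem of Gustafson, Koo once, in Section~\ref{s:global}.

\begin{prop}[\cite{GK}]\label{GK}
For every $q(0)\in L^2(r\,dr)$, equation \eqref{iso} has a global solution,
unique in $C_tL^2\cap L^4_{t,\mathrm{loc}}L^4$. It conserves $\|q\|$ and
scatters: $e^{it\LL}q(t)$ converges in $L^2$ as $t\to\pm\infty$.
\end{prop}

\section{Virial identity}\label{s:virial}

Here we differentiate the energy current $f=p+hj$ against a weight. Each of its
two parts produces a term $ahh_r\rho$, in which the weight $a$ is not
differentiated. These terms cancel.

\begin{lem}\label{virial}
Let $a$ be smooth and odd, and bounded together with all its derivatives. Put
$w:=a'$ and $b:=(a/r-a')/2$. Then
\EQ{\label{vp}
 \frac d{dt}\int ap=\int\Big[2w|q_r|^2
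 +\Big(\frac{2a}{r^3}-\frac{\Delta\dv a}2\Big)\rho
 +\frac{w+3b}2\rho^2+3ahh_r\rho\Big],}
and
\EQ{\label{vf}
 \frac d{dt}\int af
 &=\int w\Big[2\big|\tau-\tfrac12h\phi\big|^2+\frac{\rho^2+h^2}2\Big]\\
 &\quad+\int b\Big[h^2+h_r^2-j^2+\frac{4\rho}{r^2}+\frac{3\rho^2-h^4}2\Big]\\
 &\quad+\int\Big[h^2\Delta w+\frac{2w'}r\rho
 -\frac{\Delta\dv a}2(\rho+h^2)\Big].}
\end{lem}

\begin{proof}
No boundary terms arise, because $q,j=O(r)$ at the origin and
$m\in\EE^\infty$. Note that $a/r=w+2b$ and $\dv a=2(w+b)$. With
$Aq:=2aq_r+q\dv a$, equation \eqref{qeq} gives
\[
 \frac d{dt}\int ap=\Im\int\bar q_t\,Aq
 =\Re\int\overline{(\LL q-Vq+W)}\,Aq.
\]
Since $\LL=-\Delta+r^{-2}$, the first term gives the first two terms of
\eqref{vp}. By $\Re(\bar qAq)=\dv(a\rho)$ and \eqref{Vr}, the second term is
\[
 \int a\rho V_r=\int\Big[\frac{w+3b}2\rho^2-ahh_r\rho\Big].
\]
By $\Re(\bar\phi q_r)=h_{rr}+h\rho$, the third term is
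\[
 \int\big[\dv(ah_r^2)+2ahh_r\rho-h^2\dv(a\rho)\big]=4\int ahh_r\rho .
\]
This proves \eqref{vp}. By \eqref{hjeq}, the derivative of $\int ahj$ is the
sum of
\begin{align*}
 -\int aj\dv j&=-\int bj^2,\\
 \int ah\,\p_r(\Delta h-h)&=\int\Big[(2w+b)h_r^2+(w+b)h^2
 -\frac{\Delta\dv a}2h^2\Big],\\
 \int ah\NN&=\int\Big[-3ahh_r\rho-2wh^2\rho-\frac{w+b}2h^4\Big].
\end{align*}
Add these to \eqref{vp}. The coefficients of $b$ and $\Delta\dv a$ are those in
\eqref{vf}. The coefficient of $w$ is
\[
 2|q_r|^2+\frac{2\rho}{r^2}+2(h_r^2-h^2\rho)+\frac{\rho^2}2+h^2-\frac{h^4}2 .
\]
From \eqref{frame} we have
\EQ{\label{two}
 |q_r|^2+\frac\rho{r^2}=|\tau|^2-\frac{\rho_r}r,\qquad
 h_r^2-h^2\rho=\frac{\Delta(h^2)}2-h\Re(\bar\phi\tau).}
Together with $|\phi|^2=1-h^2$, they turn that coefficient into
\[
 2\big|\tau-\tfrac12h\phi\big|^2+\frac{\rho^2+h^2}2+\Delta(h^2)-\frac{2\rho_r}r .
\]
Integration by parts in the last two terms gives \eqref{vf}.
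\end{proof}

Our weights will be the following ones, where $R>0$ and $\sigma:=r^2/R^2$:
\EQ{\label{weights}
 a=r(1+\sigma)^{-1/2},\qquad w=(1+\sigma)^{-3/2},\qquad
 b=\tfrac12\sigma(1+\sigma)^{-3/2}.}
Writing $c^\sharp:=c''-c'/r$, one computes
\EQ{\label{wcalc}
 &\frac{w'}r=-\frac{3}{R^2(1+\sigma)^{5/2}},\qquad
 b^\sharp=\frac{3\sigma(\sigma-4)}{2R^2(1+\sigma)^{7/2}},\\
 &\Delta\dv a=\frac w{R^2}\Big[1+\frac6{1+\sigma}-\frac{15}{(1+\sigma)^2}\Big]
 \le\frac{2w}{R^2}\le\frac{2a}{r^3}.}
Each of $w'/r$, $\Delta w$, $\Delta b$, $w^\sharp$ and $b^\sharp$ is
$O(R^{-2}w)$.

\begin{proof}[Proof of Theorem~\ref{convex}]
We argue on a compact interval of existence; global existence is proved later,
without using this theorem. Since $|f|\le|q||\psi|$,
\[
 \Big|\frac d{dt}\int a^2e\Big|=2\Big|\int awf\Big|
 \lesssim\|\psi\|\Big(\int a^2e\Big)^{1/2}
\]
uniformly in $R$. Hence $\int r^2e$ stays finite, and its derivative is
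$2\int rf$. Now integrate \eqref{vf} in time and let $R\to\infty$. Then
$a\to r$, $w\to1$ and $b\to0$, and dominated convergence gives \eqref{sos}.
\end{proof}

\section{Local energy decay}\label{s:led}

In this section and the next, $m$ is a solution on a compact interval $[0,T]$.
We set
\EQ{\label{DN}
 &\DD:=|\nabla^2m|^2+|\nabla m|^2+m_3^2=|q_r|^2+\rho/r^2+\rho^2+\rho+h^2,\\
 &N:=1+\max_{0\le t\le T}\|\tau(t)\|.}

\begin{prop}\label{morawetz}
With constants independent of $T$ and $R$,
\begin{align}
 \int_0^T\!\!\int_{r\le R}\DD\,dt&\lesssim RN\qquad(R\ge1),\label{large}\\
 \int_0^T\!\!\int_{r\le R}\big[|q_r|^2+\rho/r^2\big]dt&\lesssim RN
 \qquad(R>0).\label{small}
\end{align}
\end{prop}

It matters for the sequel that $N$ appears only to the first power.

\subsection{Equipartition}
Two things are missing in \eqref{vf}. Its first line does not control $j^2$,
and its second line contains the indefinite expression $h^2+h_r^2-j^2$. The
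usual remedy for a wave equation involves the phase of $m_1+im_2$, which need
not exist here. We replace it by the displacement
\EQ{\label{mu}
 \mu:=\frac1r\int_0^rh\,s\,ds,\qquad \dv\mu=h,\qquad \mu_t=-j.}
Integrating $h^2=\mu_r^2+\mu^2/r^2+(\mu^2)_r/r$, we see that
$\|\mu\|_{L^\infty}+\|\mu/r\|\lesssim1$.

\begin{lem}\label{equi}
For $c=w$ or $c=b$, the functional $G_c:=-\int c\mu j$ satisfies
$|G_c|\lesssim R$ and
\EQ{\label{G}
 \dot G_c=\int\Big[c(j^2-h_r^2-h^2)+h^2\Delta c
 +c^\sharp\Big(\frac{\mu^2}2-\mu h_r\Big)\Big]+B_c,}
where
\EQ{\label{B}
 |B_c|\lesssim\int(c+|c'|)\,|h|\,\big[\rho+h^2+|q||\psi|\big].}
\end{lem}

\begin{proof}
The bound on $G_c$ follows from $c\le R/r$. By \eqref{hjeq},
\[
 \dot G_c=\int\big[cj^2+(ch+c'\mu)(\Delta h-h)\big]+B_c,\qquad
 B_c:=-\int c\mu\NN .
\]
Integrate by parts, using $(c'\mu)_r=c'h+c^\sharp\mu$ and
$-\int c'\mu\dv\mu=\frac12\int c^\sharp\mu^2$. This gives \eqref{G}. The first
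form of $\NN$ in \eqref{defs} gives
\[
 B_c=\int\big[(ch+c'\mu)(h\rho+h^3)-2c\mu h\Re(\bar q\psi)\big],
\]
and \eqref{B} follows since $h$ and $\mu$ are bounded.
\end{proof}

\subsection{Large radii}
We prove \eqref{large}. Let $R\ge1$ and
\[
 P:=\int w\big[|\tau|^2+\rho^2+h^2+R^{-2}\mu^2\big],\qquad
 Z:=R^{-1/2}\int\LR{r/R}^{-3/2}\DD .
\]
When we add \eqref{G} with $c=b$ to \eqref{vf}, the indefinite expression
cancels. The new term $b^\sharp\mu^2/2$ is negative for $\sigma<4$. However,
$h^2=(\mu_r+\mu/r)^2\ge2(\mu^2)_r/r$, so that
$\int wh^2\ge-2\int(w'/r)\mu^2$. Hence by \eqref{wcalc},
\[
 \int\Big[\frac{wh^2}3+\frac{b^\sharp\mu^2}2\Big]
 \ge\int\frac{2-\sigma+\frac34\sigma^2}{R^2(1+\sigma)^{7/2}}\,\mu^2
 \ge\frac1{4R^2}\int w\mu^2 .
\]
This leaves $wh^2/6$ in the first line of \eqref{vf}. Next, by \eqref{pt},
\[
 (b+|b'|)|h|\lesssim R^{-1/2}\LR{r/R}^{-3/2}.
\]
So $B_b$ and $\int bh^4$ are $O(Z)$. The same holds for $\int h^2\Delta b$ and
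for the last line of \eqref{vf}. Finally
$\int|b^\sharp\mu h_r|\le\frac1{8R^2}\int w\mu^2+CZ$. Therefore, with an
absolute constant $c_0>0$,
\EQ{\label{first}
 \frac d{dt}\Big[\int af+G_b\Big]\ge c_0P-CZ.}

Now take $c=w$. By \eqref{two} and $w'\le0$,
\[
 \int w\big[|q_r|^2+\rho/r^2\big]\le\int w|\tau|^2,\qquad
 \int wh_r^2\lesssim P .
\]
Since $|h|\le1$ and $|h|\rho\le h^2+\rho^2$, we have $|B_w|\lesssim P$. Thus
\eqref{G} and the last identity in \eqref{frame} give
$\dot G_w\ge\int w\DD-CP$. We combine this with \eqref{first}. For large
$K=K(E_0)$ the functional $F:=K(\int af+G_b)+G_w$ satisfies
\EQ{\label{F}
 \dot F\ge\int w\DD-CZ,\qquad |F|\lesssim RN.}

For $R_0\ge1$ let
$X:=\sup_{R\ge R_0}R^{-1}\int_0^T\int_{r\le R}\DD\,dt$, which is finite. A
dyadic decomposition shows that $\int_0^TZ\,dt\lesssim R^{1/2}X$ for
$R\ge R_0$. Integrating \eqref{F} in time, we find
\[
 X\le CN+CR_0^{-1/2}X .
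\]
For large $R_0=R_0(E_0)$ the last term is absorbed. This proves \eqref{large}
for $R\ge R_0$, and hence for $R\ge1$.

\subsection{Small radii}
It remains to prove \eqref{small} for $R\le1$. Let $\chi$ be an even cut-off,
equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Apply \eqref{vp} to the weight
$\chi a$. On $1\le r\le2$ all the coefficients are $O(R)$. Everywhere
$|ahh_r\rho|\le R(\rho+\rho^2)$. On $r\le1$ we use \eqref{wcalc}, and obtain
\[
 \frac d{dt}\int\chi ap\ge\int_{r\le1}\Big[2w|q_r|^2+\frac a{r^3}\rho\Big]
 -CR\int_{r\le2}\DD .
\]
Since $|\int\chi ap|\lesssim RN$, integration in time and \eqref{large} give
\eqref{small}. This completes the proof of Proposition~\ref{morawetz}.

\section{Growth leads to concentration}\label{s:growth}

To estimate $N$ we use a second energy. Its derivative comes only from the
radial geometry, and so it carries a factor $1/r$.

\begin{lem}\label{second}
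We have
\EQ{\label{E2}
 \dot E_2=2\int\frac{\rho f}r,\qquad
 E_2:=\int\Big[|\tau|^2+h_r^2-\frac{\rho^2}4-\frac32h^2\rho-\frac{h^4}4\Big].}
\end{lem}

\begin{proof}
By \eqref{qeq}, $\LL q=iq_t+Vq-W$. Hence
\[
 \frac d{dt}\|\tau\|^2=2\Re\int\overline{\LL q}\,q_t
 =\int\big[(V+h^2)\rho_t-2h_r\Re(\bar\phi q_t)\big].
\]
By \eqref{Dt}, $\Re(\bar\phi q_t)=h_{rt}-hf-Vj$. By \eqref{eeq},
$\int V(\rho_t+2h_rj)=2\int V_rp$. Using \eqref{Vr}, we arrive at
\EQ{\label{E2a}
 \frac d{dt}\int\big[|\tau|^2+h_r^2\big]
 =\int\Big[p\rho_r+h^2\rho_t+2h^2h_rj+\frac{2\rho p}r\Big].}
For the first two terms, \eqref{eeq} and \eqref{hjeq} give
\EQ{\label{E2b}
 \int\big[p\rho_r+h^2\rho_t\big]
 =\frac d{dt}\int\Big[\frac{\rho^2}4+h^2\rho\Big]
 +\int\big[\rho h_rj+2h\rho\dv j\big].}
On the other hand, $\int(h^2+h_r^2+j^2+h^2\rho)=2\int e$ is constant. So
\eqref{hjeq} implies
\[
 \frac12\frac d{dt}\int h^2\rho=-\int j\NN
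 =\int\Big[\rho h_rj+2h\rho\dv j-\frac{2\rho hj}r-h^2h_rj\Big].
\]
Use this to eliminate the last integral of \eqref{E2b}, and insert the result
in \eqref{E2a}. Since $3\int h^2h_rj=\int h^3h_t$, we obtain \eqref{E2}.
\end{proof}

\begin{lem}\label{growth}
Let $\eta:=N^{-1}\max_{0\le t\le T}\|\rho(t)\|$. Then
\[
 N^2\lesssim\|\tau(0)\|^2+N^{3/2}+\eta^{1/2}N^2 .
\]
\end{lem}

\begin{proof}
For $R\in2^{\mathbb Z}$ let $A_R:=\{R\le r\le2R\}$ and
\[
 M_R:=\int_{A_R}\rho,\qquad D_R:=\int_{A_R}\big[|q_r|^2+\rho/r^2\big].
\]
The one-dimensional Sobolev inequality gives
$\sup_{A_R}\rho\lesssim R^{-1}(M_RD_R)^{1/2}$. Hence
\[
 \int_{A_R}\frac{\rho|p|}r\lesssim R^{-2}M_RD_R .
\]
By the energy bound, Cauchy-Schwarz and \eqref{pt} respectively,
$M_R\lesssim\min(1,\eta RN,R^2N^2)$. By \eqref{small},
$\int_0^TD_R\,dt\lesssim RN$. Summing over $R$, we get
\[
 \int_0^T\!\!\int\frac{\rho|p|}r\,dt
 \lesssim N^2\sum_R\min\Big(\frac1{RN},\eta,RN\Big)\lesssim\eta^{1/2}N^2 .
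\]
For the other part of $f$, we have $\rho|hj|/r\le\rho^2+\rho/r^2$ on $r\le1$.
On $r\ge1$, \eqref{pt} gives $\rho|hj|/r\lesssim N^{1/2}\rho/r^2$. By
\eqref{large} this part contributes $O(N^{3/2})$. Finally
$E_2=\|\tau\|^2-\|\rho\|^2/4+O(1)$, and $\eta\lesssim1$ by \eqref{pt}. The
lemma follows by integrating \eqref{E2} up to a time where $\|\tau\|$ is
maximal.
\end{proof}

\section{Absence of incoming waves}\label{s:return}

Suppose that a wave of high frequency approaches the origin. Traced backward in
time, it moves outward and disperses, so it hardly interacts with the rest of
the solution. It must therefore be present in the initial data. We prove this
by testing against linear waves, much as Tao \cite{Tao} does in extracting the
radiation of radial solutions of the cubic Schr\"odinger equation. Neither
\eqref{qeq} nor \eqref{zeq} suffices by itself. The first has a linear error
term, which accumulates over long times. The second has a quadratic error term
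in the region where $h$ is not small. We pass from one to the other at an
intermediate time.

Call $g_0(r)$ a \emph{test profile} if the Fourier transform of
$e^{i\theta}g_0$ belongs to $C_c^\infty(\R^2\setminus\{0\})$. Test profiles are
dense in $L^2(r\,dr)$, and their real and imaginary parts are again test
profiles. For $0\le\e\le1$ let $g^\e$ solve
\EQ{\label{geq}
 g_t=i(-\LL g-\e^2\Re g),\qquad g(0)=g_0 .}
Then $e^{i\theta}g^\e$ is a sum of two oscillatory integrals with the phases
$x\cdot\xi\pm t|\xi|(|\xi|^2+\e^2)^{1/2}$. Their amplitudes are supported in a
fixed annulus and are smooth uniformly in $\e$. On that annulus the dispersion
relation has nonzero gradient and nondegenerate Hessian, again uniformly. By
stationary and nonstationary phase, for $|t|\ge1$ we have
$|g^\e|\lesssim|t|^{-1}$ everywhere, and $|g^\e|\lesssim|t|^{-2}$ for
$r\le c|t|$. Thus
\EQ{\label{disp}
 |g^\e(t,r)|\lesssim\min\big(|t|^{-1},\,|t|^{-3/2}\LR{r}^{1/2}\big),\qquad
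 \|g^\e\|+\|\LL^{-1/2}g^\e\|\lesssim1 .}
For fixed $t$, $g^\e(t)\to e^{-it\LL}g_0$ in $L^2$ as $\e\to0$. Let
$\Omega(u,g):=\Im\int\bar ug$. A direct computation shows that
\EQ{\label{sympl}
 u_t=i(-\LL u-\e^2\Re u+Y)\quad\Longrightarrow\quad
 \frac d{dt}\Omega(u,g^\e)=-\Re\int\bar Yg^\e .}

\begin{prop}\label{noreturn}
Let $m$ be a solution on $[0,t_0]$ with $\|\tau(t)\|\le N$, where $N\ge1$. Put
\EQ{\label{scale}
 \e:=1/N,\qquad S_0:=N^2t_0,\qquad \tilde q(t,r):=\e q(t_0+\e^2t,\e r).}
Then for $1\le S\le\min(S_0,N^{3/2})$,
\[
 \big|\Omega\big(\tilde q(-S),g^\e(-S)\big)\big|
 \lesssim S^{-1/2}+N^{-1/4}+\|\tau(0)\|/N .
\]
The constant depends only on $E_0$ and $g_0$.
\end{prop}

\begin{proof}
Let $\tilde h,\tilde\phi$ be $h,\phi$ evaluated at $(t_0+\e^2t,\e r)$, and let
$\tilde z$ be rescaled like $\tilde q$. On $[-S_0,0]$ we have, by \eqref{pt}
and \eqref{phi},
\EQ{\label{sb}
 &\|\tilde q\|+\|\tilde q_r\|+\|\tilde q/r\|+\e\|\tilde h\|\lesssim1,\qquad
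 |\tilde q|\lesssim\LR{r}^{-1/2},\\
 &|\tilde h|\lesssim N^{1/2}\LR{r}^{-1/2},\qquad
 |\tilde\phi-1|\lesssim\min(1,N/r).}
Put $S_1:=\min(S_0,N^{3/2})$.

On $[-S_1,-S]$ we use \eqref{qeq}. It shows that $\tilde q$ satisfies
\eqref{sympl} with $Y=U[\tilde q]\tilde q+O(\e^2|\tilde q|)$. By \eqref{sb},
$|U[\tilde q]|\lesssim|\tilde q|^2+\LR{r}^{-2}$, and so
$\int\LR{r}^{1/2}|U[\tilde q]\tilde q|\lesssim1$. By \eqref{disp}, the
variation of $\Omega(\tilde q,g^\e)$ on this interval is at most a constant
times
\[
 \int_S^{S_1}(t^{-3/2}+\e^2)\,dt\lesssim S^{-1/2}+N^{-1/2}.
\]
If $S_1=S_0$ we are done, because at $t=-S_0$
\EQ{\label{initial}
 |\Omega(\tilde q,g^\e)|\le\|\dv\tilde q\|\,\|\LL^{-1/2}g^\e\|
 \lesssim\|\tau(0)\|/N .}

Suppose then that $S_1=N^{3/2}$. At $t=-S_1$ we replace $\tilde q$ by
$\tilde z$. Splitting the integral at $r=N^{5/4}$, we get from \eqref{disp} and
\eqref{sb}
\[
 |\Omega(\tilde q-\tilde z,g^\e)|\lesssim\|(\tilde\phi-1)g^\e\|
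 \lesssim N^{5/4}S_1^{-1}+N^{-1/4}\lesssim N^{-1/4}.
\]
On $[-S_0,-S_1]$ we use \eqref{zeq}. It shows that $\tilde z$ satisfies
\eqref{sympl} with
\[
 |Y|\lesssim|\tilde q|\big(|\tilde q|^2+\e^2\tilde h^2\big)
 +|\tilde h||\tilde q|\big(|\tilde q_r|+|\tilde q|/r\big).
\]
By \eqref{sb}, $\int\LR{r}^{1/2}|Y|\lesssim N^{1/2}$. So the variation of
$\Omega(\tilde z,g^\e)$ on this interval is
$O(N^{1/2}S_1^{-1/2})=O(N^{-1/4})$, however large $S_0$ may be. At $t=-S_0$ the
bound \eqref{initial} holds for $\tilde z$ too, since
$\|\dv z\|\le\|\tau\|+\|\rho\|\lesssim\|\tau\|$.
\end{proof}

\section{Global regularity, proof of Theorem~\ref{main}(1)}\label{s:global}

We claim that every solution on an interval $[0,T]$ satisfies
\EQ{\label{claim}
 N\le C(E_0)(1+\|\tau(0)\|).}
Suppose not. Then there are solutions $m_n$ on $[0,T_n]$, with
$E(m_n)\le E_0$, such that
\[
 N_n\to\infty,\qquad \|\tau_n(0)\|/N_n\to0 .
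\]
By Lemma~\ref{growth}, there are $\eta_0>0$ and $t_n\in[0,T_n]$ with
$\|\rho_n(t_n)\|\ge\eta_0N_n$ for large $n$. Rescale by \eqref{scale} with
$t_0=t_n$ and $N=N_n$. We obtain functions $\tilde q_n$ on $[-S_n,0]$, where
$S_n=N_n^2t_n$. They satisfy \eqref{sb}, and by \eqref{qeq} and \eqref{pt},
\EQ{\label{seq}
 &i\p_t\tilde q_n-\LL\tilde q_n+U[\tilde q_n]\tilde q_n
 =O(N_n^{-2}|\tilde q_n|),\\
 &\|\tilde q_n(0)\|_{L^4}^2\ge\eta_0,\qquad \|\tilde q_n(-S_n)\|_{L^4}\to0 .}

The potentials $U[\tilde q_n]$ are uniformly bounded. Hence
$e^{i\theta}\tilde q_n$ is bounded in $H^1(\R^2)$ and Lipschitz in time with
values in $H^{-1}$. By interpolation it is uniformly H\"older continuous with
values in $L^2\cap L^4$. Its values lie in a compact subset of $L^4$, by
Rellich's theorem and the pointwise bound in \eqref{sb}.

Pass to a subsequence with $S_n\to S_\infty\in[0,\infty]$. By \eqref{seq} and
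equicontinuity, $S_\infty>0$. Along a further subsequence, $\tilde q_n$
converges to some $q_\infty$ in $L^4$, locally uniformly on $(-S_\infty,0]$,
and weakly in $L^2$ at each time. The integral term in $U[\tilde q_n]$
converges boundedly at each $r>0$. So $q_\infty$ solves \eqref{iso} in the
class of Proposition~\ref{GK}, and $q_\infty(0)\ne0$.

If $S_\infty<\infty$, then $q_\infty$ extends continuously to $t=-S_\infty$,
where it vanishes by \eqref{seq}. This contradicts the conservation of
$\|q_\infty\|$. Hence $S_\infty=\infty$. Letting $n\to\infty$ in
Proposition~\ref{noreturn}, we obtain
\[
 \big|\Omega\big(q_\infty(-S),e^{iS\LL}g_0\big)\big|\lesssim S^{-1/2}
 \qquad(S\ge1)
\]
for every test profile $g_0$. By Proposition~\ref{GK}, $e^{-iS\LL}q_\infty(-S)$
converges in $L^2$ to some $q_-$ with $\|q_-\|=\|q_\infty(0)\|>0$. But the last
estimate gives $\Omega(q_-,g_0)=0$ for all test profiles, so that $q_-=0$. This
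contradiction proves \eqref{claim}.

By \eqref{pt}, $\|\nabla m\|_{L^\infty}\le\|\tau\|$ is now bounded on the
maximal interval. So $T_+=\infty$ by Proposition~\ref{local}. The estimates
\eqref{H2} and \eqref{LED} follow from \eqref{claim} and \eqref{large}.

\section{Scattering, proof of Theorem~\ref{main}(2)}\label{s:scat}

In this section the constants may depend on $\|\Delta m_0\|_{L^2}$ as well. By
\eqref{defs}, \eqref{pt} and \eqref{H2},
\EQ{\label{Nb}
 |\NN|\lesssim(h^2+\rho)\DD^{1/2},\qquad h^2+\rho\lesssim\LR{r}^{-1},\qquad
 |z_r|\lesssim\DD^{1/2}.}
We want to integrate $\|\NN(t)\|$ in time. Local energy decay bounds the
contribution of each dyadic annulus by a constant. To sum over the annuli we
need a small gain, which comes from one-dimensional dispersion.

\begin{lem}\label{L1}
We have $\int_0^\infty\|\NN(t)\|\,dt<\infty$.
\end{lem}

\begin{proof}
Fix a dyadic $R_1\ge2$ such that $|h|\le1/2$, and hence $|q|\le2|z|$, for
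$r\ge R_1$. Since $q(t,0)=0$ and $|h_r|\le|q|$, we have
$\sup_{r\le R_1}(h^2+\rho)\lesssim\int_{r\le R_1}\DD$. Also $\int\DD\lesssim1$.
So \eqref{Nb} and \eqref{LED} take care of the region $r\le R_1$.

Let $R\ge R_1$ be dyadic, and let $d(t):=\int_{R/2\le r\le4R}\DD$. Then
\EQ{\label{d}
 \|d\|_{L^\infty_t}\lesssim1,\qquad \|d\|_{L^1_t}\lesssim R .}
Take $\chi\in C_c^\infty(1/2,4)$ equal to $1$ on $[1,2]$. We regard
\[
 H:=\chi(r/R)r^{1/2}h,\qquad J:=\chi(r/R)r^{1/2}j
\]
as functions on the line with Lebesgue measure. By \eqref{hjeq} and \eqref{Nb},
\[
 \|H_t+J_r\|_{H^1(\R)}+\|J_t+H_r-H_{rrr}\|_{L^2(\R)}\lesssim R^{-1}d^{1/2}.
\]
With $\Lambda:=(1-\p_r^2)^{1/2}$, the functions $\zeta_\pm:=\Lambda H\pm J$
therefore satisfy
\EQ{\label{zeta}
 \|\zeta_\pm\|_{L^2(\R)}\lesssim d^{1/2},\qquad
 \|(\p_t\pm\p_r\Lambda)\zeta_\pm\|_{L^2(\R)}\lesssim R^{-1}d^{1/2}.}

The symbol $\omega(\xi)=\xi\LR{\xi}$ has $\omega'''=3\LR{\xi}^{-5}$, and
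$|\omega''|\gtrsim1$ for $|\xi|\ge1$. By van der Corput's lemma, the kernel of
$\Lambda^{-4}e^{t\p_r\Lambda}$ is $O(\LR{t}^{-1/3})$. The standard $TT^*$
argument (cf.\ \cite{KPV}) then gives
\[
 \|\Lambda^{-2}e^{t\p_r\Lambda}u\|_{L^6_tL^\infty}\lesssim\|u\|_{L^2(\R)}.
\]
Let $u$ be any of $H$, $H_r$, $J$. It is obtained from $\zeta_\pm$ by bounded
Fourier multipliers, and $\|u\|_{H^1(\R)}\lesssim d^{1/2}$. On a time interval
$I$ of length $R$, apply Duhamel's formula from a point where $d$ does not
exceed its mean. By \eqref{zeta},
\[
 \|\Lambda^{-2}u\|_{L^6(I;L^\infty)}^2\lesssim R^{-1}\int_Id\,dt .
\]
Summing over such intervals, we get $\|\Lambda^{-2}u\|_{L^6_tL^\infty}\lesssim1$
from \eqref{d}.

Mollification at a scale $0<\delta\le1$ gives
$\|u\|_{L^\infty}\lesssim\delta^{-2}\|\Lambda^{-2}u\|_{L^\infty}
+\delta^{1/2}\|u\|_{H^1}$. Optimizing in $\delta$, we get
$\|u\|_{L^\infty}\lesssim\|\Lambda^{-2}u\|_{L^\infty}^{1/5}\|u\|_{H^1}^{4/5}$.
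By H\"older's inequality and \eqref{d},
\[
 \|u\|_{L^4_tL^\infty}\lesssim\|d^{1/2}\|_{L^{48/13}_t}^{4/5}\lesssim R^{13/60}.
\]
Going back to $h$ and $q$, and using \eqref{Nb} and \eqref{d}, we conclude that
\[
 \|\NN\|_{L^1_tL^2(A_R)}
 \lesssim\big\||h|+|q|\big\|_{L^4_tL^\infty(A_R)}^2\|d\|_{L^1_t}^{1/2}
 \lesssim R^{-1+13/30+1/2}=R^{-1/15}.
\]
This is summable over dyadic $R\ge R_1$.
\end{proof}

By \eqref{hjeq}, the pair $(m_3,\mathbf j)=(h,jx/r)$ solves \eqref{free} with
the force $(0,\NN x/r)$. The flow of \eqref{free} is unitary on
$H^1\times L^2$. So Lemma~\ref{L1} and Duhamel's formula provide a free
solution $(h_+,\mathbf j_+)$ with the required convergence in that space.

For each $R$, the function $t\mapsto\int_{r\le R}h^2$ is integrable by
\eqref{LED}, and Lipschitz by \eqref{H2}. Thus it tends to zero. Since $h_r$ is
bounded and $|h|\lesssim\LR{r}^{-1/2}$, it follows that
$\|h(t)\|_{L^\infty}\to0$. Then $\int h^2\rho\to0$, and the identity
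$2e=h^2+h_r^2+j^2+h^2\rho$ shows that $(h_+,\mathbf j_+)$ carries all the
energy. Negative times follow by symmetry. The proof of Theorem~\ref{main} is
complete.

\appendix
\section{Table of Notation}
\begin{center}\small
\begin{tabular}{l|l|l}
\hline
symbol & meaning & see\\
\hline
$E,\ e,\ E_2$ & energy, its density, second energy & \eqref{energy}, \eqref{E2}\\
$h,\ j,\ \rho$ & $m_3$, its current, $|m_r|^2$ & Section~\ref{s:frame}\\
$q,\ \tau,\ \phi$ & tangent parts of $m_r,\ \Delta m,\ \kk$ & \eqref{frame}\\
$z$ & $h_r+ij$ & \eqref{frame}\\
$i\psi,\ f=p+hj$ & $m_t$, energy current & Lemma~\ref{equations}\\
$U,\ V,\ W,\ \NN$ & potentials and nonlinear terms & \eqref{defs}\\
\hline
$a,\ w,\ b$ & virial weights & \eqref{weights}\\
$\DD,\ N$ & density of local energy, $H^2$ bound & \eqref{DN}\\
$\mu,\ G_c$ & displacement, equipartition functional & \eqref{mu}, Lemma~\ref{equi}\\
$g^\e,\ \Omega$ & test waves, symplectic form & \eqref{geq}, \eqref{sympl}\\
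\hline
\end{tabular}
\end{center}

\end{document}
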